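\documentclass[a4paper]{amsart}

\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem*{claim}{Claim}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Coll}{Coll}
\DeclareMathOperator{\Term}{Term}
\newcommand{\CF}{\mathrm{CF}}
\newcommand{\MM}{\mathrm{MM}}
\newcommand{\PFA}{\mathrm{PFA}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\dA}{\mathbb{A}}
\newcommand{\dC}{\mathbb{C}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\dQ}{\mathbb{Q}}
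\newcommand{\dR}{\mathbb{R}}
\newcommand{\dS}{\mathbb{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\uhr}{\upharpoonright}

\title{Friedman's Property Beyond $\omega_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03E02, 03E05, 03E35, 03E55}
\keywords{Friedman Property, Fat Stationary Sets, Silver Collapse}

\begin{document}

\begin{abstract}
A coloring of the ordinals need not be constant on any closed set of order type $\omega_1+1$, because it can depend on cofinality. We show that, consistently, this is the only obstruction. Given $n\geq1$, we use large cardinals to obtain a model in which every coloring of $\omega_{n+1}$ with $\omega_n$ colors depends only on cofinality on suitable closed sets of all order types below $\omega_{n+1}$. The cardinal, the number of colors and the order types are optimal. We prove in $\ZFC$ that this can happen for at most one $n$ and that for $n\geq2$ it implies the existence of $0^\#$. The restriction of the case $n=2$ to countable cofinality is shown to be consistent with $\PFA$.
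\end{abstract}

\maketitle

Friedman \cite{Friedman} found closed sets of every countable order type inside every stationary subset of $\omega_1$, and he asked whether anything similar can happen one level higher. His property $F(\kappa)$ says that every coloring of $\kappa$ with two colors is constant on some closed set of order type $\omega_1$. It fails for all $\kappa$ in $L$ by work of Prikry and Solovay \cite{PrikrySolovay}. Shelah \cite{ShelahBook} obtained $F(\omega_2)$ from a Mahlo cardinal, and Foreman, Magidor and Shelah \cite{FMS} derived it from Martin's Maximum. Jakob \cite{Jakob} recently separated many of its variants.

For longer closed sets the same statement is false, since one can color ordinals according to whether their cofinality is countable (see \cite{Hilton,Jakob}). This leaves a natural question: can every coloring be made to depend \emph{only} on cofinality on a closed set of order type $\omega_2$, or $\omega_3$, and so on? The usual method for $\omega_1$ treats the colorings one at a time in an iteration with revised countable support. It has no evident analogue at $\omega_2$, where the literal analogue of Martin's Maximum is false \cite{ShelahFailure}. To our knowledge the question was open even for two colors, and even if only the points of one cofinality are considered.

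We answer it positively for every $\omega_n$, without iterating over the colorings. We show that a \emph{single} club, shot through a suitable subset of $\omega_n$, takes care of all colorings of a large cardinal $\kappa$ at once. The suitable set is not constructed. Instead we assume that every candidate fails, merge all counterexamples into one coloring, and reflect this coloring to a candidate which refutes its own counterexample. The argument is flexible enough to absorb a Silver collapse of $\kappa$ to $\omega_{n+1}$.

Several ingredients are borrowed. Selecting a small forcing by refuting counterexamples for all candidates simultaneously is a device known from the work of Sinapova \cite{Sinapova} and Neeman \cite{Neeman} on the tree property. Our use of the Silver collapse rests on the same closure property as Kunen's \cite{Kunen}. Term forcing is due to Laver, and the theory of fat sets to Abraham and Shelah \cite{AbrahamShelah}.

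Section 1 contains the definitions and the statements of our results. In section 2 we prove a reflection lemma for fat sets, and in section 3 we isolate the property of the Silver collapse that we need. Section 4 contains the main argument. Section 5 gives the limitations provable in $\ZFC$, and section 6 treats countable cofinality in the presence of forcing axioms.

\section{Introduction and Preliminaries}

We write $q\leq p$ if $q$ is the stronger condition. Posets are preorders and need not have a largest element. A poset is \emph{${\leq}\,\tau$-directed closed} if every nonempty directed subset of size at most $\tau$ has a lower bound, and \emph{${\leq}\,\tau$-distributive} if it adds no $\tau$-sequences of ordinals. We use without comment that posets of size ${<}\,\kappa$ preserve the weak compactness and the supercompactness of $\kappa$, and that a club in a regular $\kappa$ added by a $\kappa$-cc.\ poset contains a club from the ground model. Our general reference is \cite{Cummings}.

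We put $E^\gamma_\sigma:=\{\alpha<\gamma\mid\cf(\alpha)=\sigma\}$. A \emph{closed copy of $\tau$} is the range of a normal (strictly increasing and continuous) function with domain $\tau$. Following \cite{Jakob}, $F^+(\kappa)$ is the assertion that each stationary subset of $E^\kappa_\omega$ contains a closed copy of $\omega_1$.

\begin{definition}
Let $R$ be a class of infinite ordinals.
\begin{enumerate}
\item Let $\chi$ be a function on $\kappa$. A normal function $f\colon\tau\to\kappa$ is \emph{$R$-canonical for $\chi$} if $\chi(f(\xi))=\chi(f(\zeta))$ whenever $\xi,\zeta<\tau$ and $\cf(\xi)=\cf(\zeta)\in R$.
\item Let $\mu<\kappa$ be regular. The \emph{canonical Friedman property} $\CF_R(\mu,\kappa)$ states that for all $\lambda<\kappa$, all $\chi\colon\kappa\to\lambda$ and all clubs $C\subseteq\kappa$ there is a normal $f\colon\mu+1\to C$ which is $R$-canonical for $\chi$.
\end{enumerate}
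We omit $R$ if it is the class of all infinite ordinals.
\end{definition}

Note that $\cf(f(\xi))=\cf(\xi)$ for limit $\xi$. So if $\mu>\omega$ and $f\colon\mu+1\to\kappa$ is canonical, its values at limit ordinals form a closed copy of $\mu+1$ on which $\chi(\alpha)$ is determined by $\cf(\alpha)$. In particular $\CF(\omega_1,\kappa)$ implies $F(\kappa)$. Also, $F^+(\kappa)$ implies $\CF(\omega_1,\kappa)$, because some color class meets $C\cap E^\kappa_\omega$ in a stationary set.

A subset $S$ of a regular $\kappa>\omega$ is \emph{fat} if for every club $C\subseteq\kappa$, the set $S\cap C$ contains closed copies of all ordinals below $\kappa$. By Friedman's theorem, one piece of any partition of $\omega_1$ into countably many pieces is fat. Our main result is the exact analogue at $\omega_{n+1}$.

\begin{maintheorem}\label{ThmA}
Let $1\leq n<\omega$. Assume there are $n$ supercompact cardinals and a weakly compact cardinal above them. Then there is a forcing extension without new countable sequences of ordinals in which the following hold:
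\begin{enumerate}
\item $\CF(\omega_n,\omega_{n+1})$.
\item Every partition of $\omega_{n+1}$ into at most $\omega_n$ pieces has pieces $A_0,\dots,A_n$, not necessarily distinct, such that
$$\bigcup_{k\leq n}\bigl(A_k\cap E^{\omega_{n+1}}_{\omega_k}\bigr)$$
is fat.
\end{enumerate}
In this extension $2^{\omega_n}$ can be made equal to $\omega_{n+1}$, or arbitrarily large.
\end{maintheorem}

None of the parameters can be improved. The identity rules out $\omega_{n+1}$ colors. Splitting $E^{\omega_n}_\omega$ and $E^{\omega_{n+1}}_\omega$ into two stationary sets rules out canonical copies of $\omega_n$ in $\omega_n$ and of $\omega_{n+1}$ in $\omega_{n+1}$. Nor can we prescribe an arbitrary stationary set for each cofinality, since by \cite{JechShelah} there are stationary $S_0\subseteq E^{\omega_3}_\omega$ and $S_1\subseteq E^{\omega_3}_{\omega_1}$ such that $S_0$ reflects at no point of $S_1$. A version of Theorem \ref{ThmA} above an arbitrary regular cardinal is given in Theorem \ref{General}.

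It is also necessary that $n$ is fixed in advance, and for $n\geq2$ a Mahlo cardinal no longer suffices:

\begin{maintheorem}\label{ThmB}
Let $2\leq n<\omega$ and assume $\CF(\omega_n,\omega_{n+1})$. Then $F(\omega_n)$ fails and $0^\#$ exists. In particular, $\CF(\omega_m,\omega_{m+1})$ holds for at most one $m$ with $1\leq m<\omega$.
\end{maintheorem}

The conflict between different levels is caused by the points of uncountable cofinality:

\begin{maintheorem}\label{ThmC}
Assume there are two supercompact cardinals and a weakly compact cardinal above them. Then there is a forcing extension satisfying $\PFA$, $F^+(\omega_2)$ and $\CF_{\{\omega\}}(\omega_2,\omega_3)$.
\end{maintheorem}

Finally we record a by-product for the classical property. The proof in \cite{FMS} that $\MM$ implies $2^{\omega_1}=\omega_2$ goes through a version of $F^+(\omega_2)$ for $\omega_1$ many stationary sets at once. The version for one set has no such effect:

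\begin{maintheorem}\label{ThmD}
Assume there is a supercompact cardinal and an inaccessible cardinal above it. Then $F^+(\omega_2)$ is consistent with $2^{\omega_1}$ being arbitrarily large.
\end{maintheorem}

\section{Reflecting Fat Sets}

It is convenient to work with a version of fatness which only constrains limit points.

\begin{definition}
Let $\nu$ be regular and let $\delta$ be an ordinal with $\cf(\delta)>\nu$. A set $S\subseteq\delta$ is \emph{$\nu$-fat} if for every club $C\subseteq\delta$ there is a normal $e\colon\nu+1\to C$ such that $e(\xi)\in S$ for all limit $\xi\leq\nu$.

For $T\subseteq\nu^+$, the poset $\dC(T)$ consists of the closed bounded subsets of $\nu^+$ which are contained in $T$, ordered by end-extension.
\end{definition}

\begin{lemma}[Abraham--Shelah]\label{AS}
Let $\nu$ be regular and let $T\subseteq\nu^+$ be $\nu$-fat.
\begin{enumerate}
\item $T$ is fat.
\item If $\nu^{<\nu}=\nu$, then $\dC(T)$ is ${\leq}\,\nu$-distributive and adds a club subset of $\nu^+$ contained in $T$.
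\end{enumerate}
\end{lemma}

\begin{proof}
Clearly $T$ is stationary. Given a club $C$, apply $\nu$-fatness to the club of limit points of $T\cap C$ to obtain $e$. Replace $e(0)$ by a smaller element of $T\cap C$, and each $e(\xi+1)$ by an element of $T\cap C$ strictly between $e(\xi)$ and $e(\xi+1)$. This gives a closed copy of $\nu+1$ in $T\cap C$. By \cite[Lemma 1.2]{AbrahamShelah}, a set which contains a closed copy of $\nu+1$ inside every club contains closed copies of all ordinals below $\nu^+$ inside every club. This proves (1). For fat sets, (2) is \cite[Theorem 1]{AbrahamShelah}.
\end{proof}

In the next lemma the forcing is allowed to collapse $\kappa$.

\begin{lemma}\label{Preserve}
Let $\nu<\kappa$ be regular and assume $|{}^{<\nu}\beta|<\kappa$ for all $\beta<\kappa$. If $S\subseteq\kappa$ is $\nu$-fat and $\dR$ is ${\leq}\,\nu$-directed closed, then $S$ remains $\nu$-fat after forcing with $\dR$.
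\end{lemma}

\begin{proof}
Let $r\in\dR$ force that $\dot C$ is club in $\kappa$. By recursion on the length of $s\in{}^{<\nu}\kappa$, choose $r_s\leq r$ and $\gamma_s\in(\sup\im(s),\kappa)$ such that $r_s\Vdash\gamma_s\in\dot C$ and $r_s\leq r_t$ for all initial segments $t$ of $s$. Let $D$ be the set of limit $\alpha<\kappa$ such that $\gamma_s<\alpha$ whenever $\beta<\alpha$ and $s\in{}^{<\nu}\beta$. By our assumption, $D$ is club.

Take a normal $e\colon\nu+1\to D$ with $e(\xi)\in S$ for all limit $\xi$, and let $r'$ be a lower bound of $(r_{e\uhr\xi})_{\xi<\nu}$. Put $e'(\xi):=e(\xi)$ for limit $\xi\leq\nu$, and $e'(\xi):=\gamma_{e\uhr\xi}$ if $\xi$ is $0$ or a successor. Then $e'(0)<e(0)$ and $e(\xi)<e'(\xi+1)<e(\xi+1)$, so $e'$ is normal. The condition $r'$ forces the values of $e'$ at nonlimit ordinals into $\dot C$, and hence all its values.
\end{proof}

We now adapt the standard proof of stationary reflection after a Levy collapse. We use the absorption theorem (see \cite{Magidor} and \cite[Section 14]{Cummings}): if $\mu$ is regular, $\Lambda=\Lambda^{<\mu}\geq\mu$ and $\dQ$ is a ${<}\,\mu$-closed poset of size at most $\Lambda$, then $\dQ\times\Coll(\mu,\Lambda)$ is forcing equivalent to $\Coll(\mu,\Lambda)$. Its usual proof does not require $\dQ$ to be separative.

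\begin{lemma}\label{Reflect}
Let $\nu$ be regular, $\mu:=\nu^+$, $\rho>\mu$ supercompact and $\kappa>\rho$ inaccessible. Let $G$ be $\Coll(\mu,{<}\,\rho)$-generic. The following holds in $V[G]$.

Suppose that $\dQ$ is ${\leq}\,\mu$-directed closed and $\kappa$-cc., that $q\in\dQ$ forces $\dot S\subseteq\kappa$ to be $\nu$-fat, and that $C\subseteq\kappa$ is club. Then there are $q'\leq q$, a normal $f\colon\mu\to C$ and a $\nu$-fat $T\subseteq\mu$ such that $q'\Vdash f[T]\subseteq\dot S$.
\end{lemma}

\begin{proof}
We may assume that the underlying set of $\dQ$ is an ordinal. Choose $\Lambda\geq\kappa$ so large that $\dQ$, $\dot S$ and $C$ have names in $H(\Lambda)$. Let $j\colon V\to M$ have critical point $\rho$, with $j(\rho)>\Lambda$ and ${}^\Lambda M\subseteq M$. Then $\dQ,\dot S,C\in M[G]$.

Let $\dR:=\Coll(\mu,[\rho,j(\rho)))$ and let $K\times H$ be $\dQ\times\dR$-generic over $V[G]$ with $q\in K$. By absorption in $M[G]$, the model $M^*:=M[G][K][H]$ is a generic extension of $M[G]$ by $\dR$. Hence $j$ lifts to $j\colon V[G]\to M^*$. None of the posets involved adds $\nu$-sequences of ordinals. It suffices to verify the conclusion in $M^*$ for $j(\dQ)$, $j(q)$, $j(\dot S)$ and $j(C)$.

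We have $j\uhr\Lambda\in M$, and $|\Lambda|=\mu$ in $M^*$. So $j[K]\in M^*$ is a directed subset of $j(\dQ)$ of size at most $\mu$, and it has a lower bound $q'\leq j(q)$. Let $S:=\dot S^K$. Every $\alpha\in S$ is forced into $\dot S$ by a member of $K$, so $q'\Vdash j[S]\subseteq j(\dot S)$.

In $M^*$ we have $\cf(\kappa)=\mu$. Fix a normal and cofinal $g\colon\mu\to C$ in $M^*$, and put $T:=g^{-1}[S]$ and $f:=j\circ g$. For limit $\xi<\mu$, the ordinal $g(\xi)$ has cofinality at most $\nu$ in $V$, so $j$ is continuous at it. Therefore $f\colon\mu\to j(C)$ is normal, and $q'\Vdash f[T]\subseteq j(\dot S)$.

It remains to see that $T$ is $\nu$-fat in $M^*$. In $V[G][K]$ the cardinal $\kappa$ is regular and the sets ${}^{<\nu}\beta$ are the same as in $V$. By Lemma \ref{Preserve}, $S$ is $\nu$-fat in $V[G][K][H]$. So if $D\in M^*$ is club in $\mu$, there is a normal $e\colon\nu+1\to g[D]$ whose values at limit ordinals lie in $S$. This $e$ belongs to $V$, hence to $M$, and $g^{-1}\circ e$ is the required witness for $T$ and $D$.
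\end{proof}

\section{Sliced Posets and Term Forcing}

A poset collapsing $\kappa$ to $\mu^+$ cannot be ${\leq}\,\mu$-directed closed, so Lemma \ref{Reflect} does not apply to it directly. It can, however, be a union of few posets to which the lemma applies.

\begin{definition}
Let $\nu$ be regular, $\mu:=\nu^+$ and $\kappa>\mu$ regular. A poset $\dP$ is \emph{$(\mu,\kappa)$-sliced} if
\begin{enumerate}
\item $\dP$ is ${\leq}\,\nu$-directed closed and $\kappa$-cc., and
\item $\dP=\bigcup_{i<\mu}\dP_i$, where each \emph{slice} $\dP_i$, regarded as a poset in its own right, is ${\leq}\,\mu$-directed closed and $\kappa$-cc.
\end{enumerate}
\end{definition}

Slices may be empty. Every ${\leq}\,\mu$-directed closed $\kappa$-cc.\ poset is sliced, and so is the restriction of a sliced poset to the extensions of a condition. The main example is the Silver collapse, to which we add some columns.

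\begin{definition}
Let $\mu=\nu^+$ as above, let $\kappa>\mu$ be inaccessible and let $\lambda\geq\kappa$ be a cardinal. The poset $\dS(\mu,\kappa,\lambda)$ consists of the functions $p$ with domain $d\times\xi$, for some $d\in[\lambda]^{\leq\mu}$ and $\xi<\mu$, such that $p(\gamma,i)<\gamma$ if $\mu\leq\gamma<\kappa$ and $p(\gamma,i)<2$ otherwise. It is ordered by reverse inclusion. We call $\xi$ a \emph{height} of $p$.
\end{definition}

\begin{lemma}\label{Silver}
$\dS(\mu,\kappa,\lambda)$ is $(\mu,\kappa)$-sliced, the $\xi$-th slice being the set of conditions of height $\xi$. It forces $\kappa=\mu^+$ and $2^\mu\geq\lambda$, with equality if $\lambda=\kappa$.
\end{lemma}

\begin{proof}
The union of a directed family of rectangles $d\times\xi$ is a rectangle. So the union of a directed set of at most $\nu$ conditions is a condition. The union of a directed set of at most $\mu$ conditions of height $\xi$ is a condition of height $\xi$.

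Given $\kappa$ many conditions, we can find $\kappa$ many with the same height $\xi$ whose sets $d$ form a $\Delta$-system, say with root $r$. Since $\kappa$ is inaccessible, there are fewer than $\kappa$ possible restrictions to $r\times\xi$. Hence two of the conditions agree there, and their union is a condition of height $\xi$. This proves the chain condition for the poset and for its slices.

By genericity, column $\gamma$ maps $\mu$ onto $\gamma$ for $\mu\leq\gamma<\kappa$, and the columns $\gamma\geq\kappa$ are pairwise distinct. If $\lambda=\kappa$, the poset has size $\kappa$, and counting nice names gives $2^\mu\leq\kappa$.
\end{proof}

If $\dot\dP$ is a $\dC$-name for a nonempty poset, the \emph{term poset} $\Term(\dC,\dot\dP)$ consists of the names which are forced to lie in $\dot\dP$, taking one from each class of forced equality. We let $\dot q\leq\dot p$ if every condition of $\dC$ forces this.

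\begin{lemma}\label{Terms}
Let $\kappa$ be weakly compact, $\tau$ a cardinal and $|I|<\kappa$. For $i\in I$, let $|\dC_i|<\kappa$ and let $\dot\dP_i$ be a $\dC_i$-name for a nonempty ${\leq}\,\tau$-directed closed $\kappa$-cc.\ poset. Then the full support product $\prod_{i\in I}\Term(\dC_i,\dot\dP_i)$ is ${\leq}\,\tau$-directed closed and $\kappa$-cc.
\end{lemma}

\begin{proof}
If $D$ is a directed subset of the product, then $\dC_i$ forces $\{a(i)\mid a\in D\}$ to be directed. If $|D|\leq\tau$, the maximum principle gives a name for a lower bound in each coordinate.

Suppose $(a_\alpha)_{\alpha<\kappa}$ is an antichain. For $\alpha<\beta$ there are $i\in I$ and $c\in\dC_i$ such that $c$ forces $a_\alpha(i)$ and $a_\beta(i)$ to be incompatible, since otherwise the maximum principle would give a common extension. There are fewer than $\kappa$ pairs $(i,c)$. By weak compactness, one pair works for all $\alpha<\beta$ from a set of size $\kappa$. Then $c$ forces that $\dot\dP_i$ is not $\kappa$-cc., a contradiction.
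\end{proof}

\section{On the Consistency of $\CF(\omega_n,\omega_{n+1})$}

We first describe the argument in its simplest form. Assume that $\kappa$ is inaccessible and that every stationary subset of $E^\kappa_\omega$ reflects at a point of cofinality $\omega_1$. Suppose that for each stationary $T\subseteq\omega_1$ there is a $\dC(T)$-name $\dot\chi_T$ for a counterexample to $F(\kappa)$. Color $\alpha<\kappa$ by the sequence, indexed by $T$, of the Boolean values of ``$\dot\chi_T(\alpha)=0$''. This uses fewer than $\kappa$ colors. By reflection there are a normal $f\colon\omega_1\to\kappa$ and a stationary $T$ such that $f[T]$ is monochromatic. But now $\dot\chi_T$ is forced to be constant on the image under $f$ of the generic club through $T$. So some $\dC(T)$ forces $F(\kappa)$ below some condition.

To go further we have to handle names for colorings added by a later collapse. We also have to reflect to a \emph{fat} set $T$, and this is supplied by the property at the previous level. The following strengthening is what we carry through the induction.

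\begin{definition}
$\CF^*_R(\nu,\kappa)$ states that every ${\leq}\,\nu$-directed closed $\kappa$-cc.\ poset forces $\CF_R(\nu,\kappa)$.
\end{definition}

\begin{theorem}\label{Step}
Let $\nu$ be regular, $\mu:=\nu^+$, $\rho>\mu$ supercompact and $\kappa>\rho$ weakly compact. Assume $\CF^*_R(\nu,\kappa)$ and let $G$ be $\Coll(\mu,{<}\,\rho)$-generic. In $V[G]$, let $\cT$ be the set of all $\nu$-fat $T\subseteq\mu$ which contain every $\xi<\mu$ with $\cf(\xi)\notin R$. Assume that $\dC(T)$ is ${\leq}\,\nu$-distributive for all $T\in\cT$.

Then there is $T\in\cT$ such that the following holds in every extension of $V[G]$ by $\dC(T)$: every $(\mu,\kappa)$-sliced poset forces $\CF_R(\mu,\kappa)$. In particular, $\CF^*_R(\mu,\kappa)$ holds there.
\end{theorem}

\begin{proof}
We work in $V[G]$. Here $\kappa$ is weakly compact and $|\cT|<\kappa$. Moreover, $\CF^*_R(\nu,\kappa)$ still holds, because a two-step iteration of ${\leq}\,\nu$-directed closed $\kappa$-cc.\ posets has the same two properties. No poset used below adds $\nu$-sequences of ordinals, so $\mu$ and the cofinalities of ordinals below $\mu$ never change.

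Suppose the theorem fails. For each $T\in\cT$ we can then fix
\begin{itemize}
\item the restriction $\dC_T$ of $\dC(T)$ to the extensions of some condition,
\item a $\dC_T$-name $\dot\dP_T$ for a $(\mu,\kappa)$-sliced poset with slices $(\dot\dP_{T,i})_{i<\mu}$,
\item an ordinal $\lambda_T<\kappa$ and a $\dC_T*\dot\dP_T$-name $\dot\chi_T$ for a function from $\kappa$ to $\lambda_T$,
\item a club $C_T\subseteq\kappa$,
\end{itemize}
such that
\begin{equation}\label{Bad}
\dC_T*\dot\dP_T\Vdash\text{no normal function from $\mu+1$ to $C_T$ is $R$-canonical for $\dot\chi_T$.}
\end{equation}
Here we have restricted $\dot\dP_T$ below a condition, and we have used the $\kappa$-cc.\ to find $C_T$ in $V[G]$.

For $\gamma<\kappa$, let $N_T(\gamma)$ be a set of representatives, modulo forced equality, of the $\dC_T$-names for ordinals below $\gamma$. Put
$$X:=\prod_{T\in\cT}N_T(\lambda_T),\qquad Y:=\prod_{T\in\cT}N_T(\mu),\qquad\dA:=\prod_{T\in\cT}\Term(\dC_T,\dot\dP_T),$$
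with full support. The sets $X$ and $Y$ have size less than $\kappa$. By Lemma \ref{Terms}, $\dA$ is ${\leq}\,\nu$-directed closed and $\kappa$-cc.

Say that $a\in\dA$ \emph{assigns $x\in X$ to $\alpha<\kappa$} if for every $T\in\cT$,
$$\dC_T\Vdash\text{``}a(T)\Vdash_{\dot\dP_T}\dot\chi_T(\alpha)=x(T)\text{''}.$$
A condition assigns at most one value to $\alpha$, and its extensions assign the same value. By the maximum principle, applied in each coordinate, the conditions which assign a value to $\alpha$ are dense. Thus an $\dA$-generic filter determines a function $\chi\colon\kappa\to X$.

For $y\in Y$ let
$$\dQ_y:=\{a\in\dA\mid\dC_T\Vdash a(T)\in\dot\dP_{T,y(T)}\text{ for all }T\in\cT\}.$$
By the maximum principle, every $a\in\dA$ lies in some $\dQ_y$. A nonempty $\dQ_y$ is a product of term posets of slices, so it is ${\leq}\,\mu$-directed closed and $\kappa$-cc.\ by Lemma \ref{Terms}. Let $R_0$ be the set of regular cardinals $\sigma\leq\nu$ which belong to $R$.

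\begin{claim}
There are $y\in Y$ and $z\colon R_0\to X$ with the following property. For every club $C\subseteq\kappa$ there are $a\in\dQ_y$ and a normal $e\colon\nu+1\to C$ such that $a$ assigns $z(\cf(\xi))$ to $e(\xi)$ whenever $\xi\leq\nu$ and $\cf(\xi)\in R_0$.
\end{claim}

\begin{proof}
First fix a club $C$. Let $L$ be $\dA$-generic and let $\chi$ be the function it determines. By $\CF^*_R(\nu,\kappa)$, there is a normal $e\colon\nu+1\to C$ in $V[G][L]$ which is $R$-canonical for $\chi$. Put $z(\sigma):=\chi(e(\sigma))$ for $\sigma\in R_0$. By the closure of $\dA$, both $e$ and $z$ lie in $V[G]$, and the conditions which assign values to all members of $\im(e)$ are dense. Take such a condition $a\in L$, and $y$ with $a\in\dQ_y$. Then the pair $(y,z)$ works for $C$.

There are fewer than $\kappa$ pairs $(y,z)$. If each of them failed for some club, then no pair would work for the intersection of these clubs.
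\end{proof}

Fix such $y$ and $z$, and let $\dQ:=\dQ_y$. Let $\dot S$ be a $\dQ$-name for the set of all $\alpha<\kappa$ such that either $\cf^{V[G]}(\alpha)\notin R_0$, or some member of the generic filter assigns $z(\cf^{V[G]}(\alpha))$ to $\alpha$.

\begin{claim}
Some $q\in\dQ$ forces that $\dot S$ is $\nu$-fat.
\end{claim}

\begin{proof}
Otherwise it is forced that some club witnesses that $\dot S$ is not $\nu$-fat. Every subclub of a witness is a witness. So by the $\kappa$-cc., there is a club $C\in V[G]$ which every condition forces to be a witness. Let $a\in\dQ$ and $e$ be given by the previous claim for $C$. Since $\cf(e(\xi))=\cf(\xi)$ for limit $\xi$, the condition $a$ forces $e(\xi)\in\dot S$ for all limit $\xi\leq\nu$. This is a contradiction.
\end{proof}

By Lemma \ref{Reflect} there are $q'\leq q$, a normal $f\colon\mu\to\bigcap_{T\in\cT}C_T$ and a $\nu$-fat $U\subseteq\mu$ such that $q'\Vdash f[U]\subseteq\dot S$. Let
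$$W:=U\cup\{\xi<\mu\mid\cf(\xi)\notin R\},$$
so that $W\in\cT$. If $\xi\in W$ and $\cf(\xi)\in R$, then $\xi\in U$ and $\cf(f(\xi))=\cf(\xi)\in R_0$. So the conditions of $\dQ$ which assign $z(\cf(\xi))$ to $f(\xi)$ are dense and open below $q'$. As $\dQ$ is ${\leq}\,\mu$-directed closed, a single $a\leq q'$ lies in all of these sets.

We now look at the coordinate $W$ alone. Force with $\dC_W$, and then with $\dot\dP_W$ below $a(W)$. Let $g\colon\mu\to W$ be the increasing enumeration of the club added by $\dC_W$. Then $f\circ g\colon\mu\to C_W$ is normal. If $\xi<\mu$ and $\sigma:=\cf(\xi)\in R$, then $g(\xi)\in W$ has cofinality $\sigma$. By the choice of $a$, the color which $\dot\chi_W$ gives to $f(g(\xi))$ is the value of the $\dC_W$-name $z(\sigma)(W)$, and this depends only on $\sigma$. Finally, extend $f\circ g$ continuously to $\mu+1$. The new value lies in $C_W$, and $\mu$ is the only ordinal of cofinality $\mu$ in the domain. The resulting function is $R$-canonical for $\dot\chi_W$, contradicting \eqref{Bad}.
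\end{proof}

Applying this finitely many times gives the main result. The case $\theta=\omega$ is part (1) of Theorem \ref{ThmA}, together with its last sentence.

\begin{theorem}\label{General}
Let $\theta$ be regular with $\theta^{<\theta}=\theta$, let $R$ be the class of ordinals $\geq\theta$ and let $1\leq n<\omega$. Let $\theta<\rho_1<\dots<\rho_n<\kappa\leq\lambda$ be cardinals such that each $\rho_k$ is supercompact and $\kappa$ is weakly compact. Then there is a forcing extension without new $\theta$-sequences of ordinals in which, for $\mu:=\theta^{+n}$,
\begin{enumerate}
\item $\kappa=\mu^+$ and $\CF_R(\mu,\mu^+)$ holds,
\item $2^\mu\geq\lambda$, with equality if $\lambda=\kappa$.
\end{enumerate}
\end{theorem}

\begin{proof}
We construct models $V=V_0\subseteq\dots\subseteq V_n$ such that for $k\geq1$, $V_k$ is an extension of $V$ by a poset of size at most $\rho_k$. Writing $\nu_k$ for $\theta^{+k}$ as computed in $V_k$, we maintain that $V_k$ satisfies $\nu_k^{<\nu_k}=\nu_k$ and $\CF^*_R(\nu_k,\kappa)$. For $k=0$ this is trivial: $\theta$ is the only ordinal in $\theta+1$ with cofinality in $R$, so every normal function on $\theta+1$ is $R$-canonical.

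Let $k<n$ and work in $V_k$, where $\rho_{k+1}$ is supercompact and $\kappa$ is weakly compact. Put $\nu:=\nu_k$, and let $G$ be $\Coll(\nu^+,{<}\,\rho_{k+1})$-generic. In $V_k[G]$ we still have $\nu^{<\nu}=\nu$, so the distributivity assumption of Theorem \ref{Step} holds by Lemma \ref{AS}. Let $T$ be given by that theorem, and let $V_{k+1}$ be an extension of $V_k[G]$ by $\dC(T)$. No $\nu$-sequences were added, so $\nu_{k+1}=(\nu^+)^{V_k}$. The set ${}^\nu\nu_{k+1}$ is unchanged and was collapsed to size $\nu_{k+1}$ by $G$. Hence the inductive hypothesis holds in $V_{k+1}$.

In $V_n$, every $(\nu_n,\kappa)$-sliced poset forces $\CF_R(\nu_n,\kappa)$. By Lemma \ref{Silver}, the extension of $V_n$ by $\dS(\nu_n,\kappa,\lambda)$ is as required.
\end{proof}

\begin{corollary}
Part (1) of Theorem \ref{ThmA} implies part (2).
\end{corollary}

\begin{proof}
Regard the partition as a coloring. For each club $C\subseteq\omega_{n+1}$ there is a canonical $f\colon\omega_n+1\to C$. It determines a tuple $(A_0,\dots,A_n)$ of pieces such that $f(\xi)\in A_k$ whenever $\cf(\xi)=\omega_k$. There are at most $\omega_n$ tuples, and the intersection of $\omega_n$ clubs is club. So one tuple occurs for every $C$. For this tuple, $\bigcup_{k\leq n}(A_k\cap E^{\omega_{n+1}}_{\omega_k})$ is $\omega_n$-fat, and therefore fat by Lemma \ref{AS}.
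\end{proof}

\begin{remark}
For $n=1$ we obtain a new proof of the consistency of $F(\omega_2)$. Its hypothesis is much stronger than Shelah's, but it uses no revised countable support and adds no countable sequences of ordinals.
\end{remark}

\section{Limitations in $\ZFC$}

The first result of this section uses the idea behind Shelah's construction of partial squares at successors of regular cardinals \cite{ShelahSquares}. A canonical function pulls such a partial square back to $\mu$.

\begin{theorem}\label{Limit}
Let $\nu<\mu$ be regular and uncountable, and assume $\CF_{\{\nu\}}(\mu,\mu^+)$. Then there is $\psi\colon\mu\to2$ such that for every regular $\sigma<\nu$, no normal function from $\nu$ to $\mu$ is $\{\sigma\}$-canonical for $\psi$.
\end{theorem}

\begin{proof}
For $0<\beta<\mu^+$ fix a surjection $b_\beta\colon\mu\to\beta$. For $\alpha\in E^{\mu^+}_\nu$ fix a club $K_\alpha\subseteq\alpha\smallsetminus\{0\}$ of order type $\nu$. If $\beta\in K_\alpha$, then club many $i<\mu$ satisfy
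$$\beta\in b_\alpha[i]\quad\text{and}\quad b_\beta[i]=b_\alpha[i]\cap\beta.$$
Since $\nu<\mu$, some $i(\alpha)<\mu$ satisfies this for all $\beta\in K_\alpha$. Let $\gamma(\alpha):=\otp(b_\alpha[i(\alpha)])<\mu$. Then
\begin{equation}\label{Collapse}
\beta\mapsto\otp(b_\beta[i(\alpha)])\text{ is increasing and continuous on $K_\alpha$, and cofinal in $\gamma(\alpha)$.}
\end{equation}

Apply $\CF_{\{\nu\}}(\mu,\mu^+)$ to the coloring $\alpha\mapsto(i(\alpha),\gamma(\alpha))$. We obtain a normal $f\colon\mu\to\mu^+\smallsetminus\{0\}$ such that this coloring has a constant value $(i,\gamma)$ on $f[E^\mu_\nu]$. By \eqref{Collapse}, $\cf(\gamma)=\nu$. Choose $B\subseteq\gamma$ such that for each regular $\sigma<\nu$, both $E^\gamma_\sigma\cap B$ and $E^\gamma_\sigma\smallsetminus B$ are stationary in $\gamma$. Let $\psi(\xi)=1$ if and only if $\otp(b_{f(\xi)}[i])\in B$.

Suppose $e\colon\nu\to\mu$ is normal, and put $\alpha:=f(\sup\im(e))$. Then $\alpha$ has color $(i,\gamma)$, and $D:=\{k<\nu\mid f(e(k))\in K_\alpha\}$ is club in $\nu$. By \eqref{Collapse}, the ordinals $\otp(b_{f(e(k))}[i])$, for $k$ a limit point of $D$, form a club in $\gamma$. The ordinal corresponding to $k$ has the same cofinality as $k$. By the choice of $B$, the function $\psi\circ e$ takes both values on $E^\nu_\sigma$ for each regular $\sigma<\nu$.
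\end{proof}

The next lemma is a known argument, which goes back to Prikry and Solovay \cite{PrikrySolovay} and to van Liere (see \cite[Chapter X, \S7]{ShelahBook}). We include it for completeness.

\begin{lemma}\label{Sharp}
If $0^\#$ does not exist and $F(\omega_2)$ fails, then $F(\kappa)$ fails for all $\kappa\geq\omega_2$.
\end{lemma}

\begin{proof}
We use two theorems of Jensen (see \cite{Devlin}). By the covering lemma, every $\delta>\omega_2$ of cofinality $\omega_1$ is singular in $L$. By global square in $L$, we can assign to each limit ordinal $\delta$ which is singular in $L$ a club $C_\delta\subseteq\delta$ of order type less than $\delta$, in such a way that $C_\alpha$ is defined and equals $C_\delta\cap\alpha$ for every limit point $\alpha$ of $C_\delta$.

Let $\psi\colon\omega_2\to2$ be a counterexample to $F(\omega_2)$. Extend it by recursion: for $\alpha\geq\omega_2$ let $\psi(\alpha):=\psi(\otp(C_\alpha))$ if $C_\alpha$ is defined, and $\psi(\alpha):=0$ otherwise. Suppose $\delta$ is least such that $\cf(\delta)=\omega_1$ and $\psi$ is constant on a club $D\subseteq\delta$. Then $\delta>\omega_2$, and we may assume that $D$ consists of limit points of $C_\delta$ above $\omega_2$. Now $\psi$ is constant on $\{\otp(C_\delta\cap\alpha)\mid\alpha\in D\}$, which is club in $\otp(C_\delta)<\delta$. This contradicts the minimality of $\delta$.
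\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmB}]
Theorem \ref{Limit}, with $\nu=\omega_1$ and $\mu=\omega_n$, shows that $F(\omega_n)$ fails. Hence $F(\omega_k)$ fails for $2\leq k\leq n$. On the other hand, $\CF(\omega_m,\omega_{m+1})$ implies $F(\omega_{m+1})$ for every $m\geq1$. So $\CF(\omega_m,\omega_{m+1})$ fails for $1\leq m<n$. Since $F(\omega_{n+1})$ holds and $F(\omega_2)$ fails, $0^\#$ exists by Lemma \ref{Sharp}.
\end{proof}

\section{Countable Cofinality and Forcing Axioms}

We use three facts about Martin's Maximum, which can be forced from a supercompact cardinal \cite{FMS}.
\begin{enumerate}
\item $\MM$ implies $F^+(\kappa)$ for all regular $\kappa\geq\omega_2$ \cite{FMS}.
\item $\MM$ is preserved by ${\leq}\,\omega_1$-directed closed forcing \cite{Larson}.
\item Assume $\MM$. If $\dP$ preserves stationary subsets of $\omega_1$, $p\in\dP$ and $\Theta$ is large, then there are stationarily many $N\prec H(\Theta)$ of size $\omega_1$ with $\omega_1\subseteq N$ for which some $N$-generic filter on $\dP\cap N$ contains $p$ \cite[proof of Theorem 2.53]{Woodin}.
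\end{enumerate}

Let $\MM^\circ$ be the restriction of $\MM$ to posets which do not give $\omega_2$ countable cofinality. It implies $\PFA$. It also implies $F^+(\omega_2)$, because the poset used in \cite{FMS} to add a closed copy of $\omega_1$ to a stationary subset of $E^{\omega_2}_\omega$ adds no countable sequences. The following lemma is a variation on the proof of fact (2).

\begin{lemma}\label{MMLemma}
Assume $\MM$. Let $T\subseteq\omega_2$ contain all ordinals in $\omega_2\smallsetminus E^{\omega_2}_\omega$ and stationarily many ordinals in $E^{\omega_2}_\omega$. Then $\dC(T)$ is ${\leq}\,\omega_1$-distributive. If $\dot\dS$ is a $\dC(T)$-name for a ${\leq}\,\omega_1$-directed closed poset, then $\dC(T)*\dot\dS$ forces $\MM^\circ$.
\end{lemma}

\begin{proof}
For every stationary $A\subseteq\omega_1$ there are stationarily many countable $N\prec H(\Theta)$ with $N\cap\omega_1\in A$ and $\sup(N\cap\omega_2)\in T$ (see \cite{FMS}, or the proof of \cite[Lemma 2.2]{Jakob}). For such an $N$, every $N$-generic descending sequence in $\dC(T)\cap N$ has a lower bound. So $\dC(T)$ preserves stationary subsets of $\omega_1$ and adds no countable sequences of ordinals.

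Let $\dot\dQ$ be a $\dC(T)*\dot\dS$-name for a poset which preserves stationary subsets of $\omega_1$ and does not give $\omega_2^V$ countable cofinality. Then
$$\dP:=\dC(T)*\dot\dS*\dot\dQ*\dot{\Coll}(\omega_1,\omega_2^V)$$
preserves stationary subsets of $\omega_1$ and adds an increasing cofinal function $\dot h\colon\omega_1\to\omega_2^V$. Given $p\in\dP$, take $N$ and an $N$-generic filter $g\ni p$ as in fact (3), with all relevant objects in $N$.

Interpreting $\dot h$ by $g$ shows that $\delta:=N\cap\omega_2$ has cofinality $\omega_1$, so $\delta\in T$. The union of the first coordinates of the members of $g$ is club in $\delta$. Adding $\delta$ to it gives a condition $c\in\dC(T)$ below all of them. This $c$ lies in every dense open subset of $\dC(T)$ which belongs to $N$. Taking $\dot\dS$ and $\dot\dQ$ to be trivial, we conclude that $\dC(T)$ is ${\leq}\,\omega_1$-distributive.

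In general, $c$ forces that the second coordinates of the members of $g$ form a directed set of size at most $\omega_1$. Let $\dot s$ name a lower bound. Then $(c,\dot s)$ forces that the third coordinates form a directed subset of $\dot\dQ$ which meets every dense set having a name in $N$. Any given $\omega_1$ many names can be put into $N$, and $p$ was arbitrary. So $\MM^\circ$ is forced.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmC}]
After forcing with the first supercompact cardinal, we may assume that $\MM$ holds, $\rho$ is supercompact and $\kappa>\rho$ is weakly compact. By facts (1) and (2), $F^+(\kappa)$ holds after any ${\leq}\,\omega_1$-directed closed $\kappa$-cc.\ forcing. Hence $\CF^*_{\{\omega\}}(\omega_1,\kappa)$ holds.

Let $G$ be $\Coll(\omega_2,{<}\,\rho)$-generic, so that $V[G]$ satisfies $\MM$. Define $\cT$ as in Theorem \ref{Step} for $\nu=\omega_1$ and $R=\{\omega\}$. Lemma \ref{MMLemma} applies to every member of $\cT$, which gives the distributivity assumption. Let $T$ be given by Theorem \ref{Step}, and force over $V[G]$ with $\dC(T)*\dot\dS(\omega_2,\kappa,\kappa)$. The extension satisfies $\kappa=\omega_3$ and $\CF_{\{\omega\}}(\omega_2,\omega_3)$ by Lemma \ref{Silver}, and $\MM^\circ$ by Lemma \ref{MMLemma}.
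\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmD}]
We may assume that $\MM$ holds and that $\kappa$ is inaccessible. Let $\lambda\geq\kappa$ and $\dS:=\dS(\omega_1,\kappa,\lambda)$. By Lemma \ref{Silver} it suffices to show that $\dS$ forces $F^+(\kappa)$. So let $p$ force that $\dot A\subseteq E^\kappa_\omega$ is stationary. There are a stationary $A\subseteq E^\kappa_\omega$ and conditions $p_\alpha\leq p$, for $\alpha\in A$, with $p_\alpha\Vdash\alpha\in\dot A$. Shrinking $A$, we may assume that all $p_\alpha$ lie in the same slice $\dS_\xi$.

Since $\dS_\xi$ is $\kappa$-cc., there is an $\dS_\xi$-generic filter $K$ such that $\{\alpha\in A\mid p_\alpha\in K\}$ is stationary in $V[K]$. Otherwise one club from $V$ would be forced to miss this set, which is absurd for $p_\alpha$ with $\alpha\in A$ in that club. As $\dS_\xi$ is ${\leq}\,\omega_1$-directed closed, $V[K]$ satisfies $\MM$. So the set contains a closed copy $c$ of $\omega_1$, and $c\in V$. The conditions $p_\alpha$ for $\alpha\in c$ are pairwise compatible and have the same height. Their union is a condition of $\dS$ below $p$ which forces $c\subseteq\dot A$.
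\end{proof}

\begin{remark}
Our method leaves three problems open. First, we do not know whether \emph{every} stationary subset of $E^{\omega_3}_\omega$ can contain the points of countable cofinality of a closed copy of $\omega_2$. The proof of Theorem \ref{Step} needs the counterexamples for different $T$ to be merged into one coloring, and different stationary sets may be disjoint. Second, we do not know whether $\CF(\mu,\kappa)$ is consistent for some regular $\mu>\aleph_\omega$, as we have no way to continue the induction through a limit stage. Third, the exact consistency strength of $\CF(\omega_2,\omega_3)$ is unknown.
\end{remark}

\end{document}
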